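# Exact optimal prefix codes for power laws, and the limits of infinite Huffman coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in closed form the optimal binary prefix codes for the three classical inverse-square laws: zeta, Yule–Simon and Gauss–Kuzmin. We then prove that the general infinite Huffman problem is algorithmically unsolvable: some source with efficiently computable rational probabilities has no computable optimal code. In contrast, one algorithm finds the optimal code for all but countably many members of every family $p_i^t$, and for almost every Zipf exponent the optimal codewords are computable in time polynomial in their length. Finally, we find optimal codes for tuples of geometric variables whenever $\log_2q$ is rational, solving a problem of Bassino, Clément, Seroussi and Viola.

## 1. Introduction

A *source* is a summable sequence $p_1\ge p_2\ge\dots>0$, not necessarily normalized. A *code* is a nondecreasing sequence of integer lengths with $\sum_i2^{-\ell_i}\le1$. Its $i$th codeword can be taken to be the first $\ell_i$ bits of $\sum_{k<i}2^{-\ell_k}$. Uniqueness of a code always refers to its lengths. For $a>0$ the cost is
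$$C_a(\ell)=\sum_i p_i(1+a+\dots+a^{\ell_i-1}).$$
For $a=1$, our default, this is the expected length. For $a\ne1$, minimizing it is equivalent to minimizing Campbell's penalty $\log_a\sum p_ia^{\ell_i}$ [4].

### Previous results

Huffman's algorithm starts from the two least likely symbols, so it does not apply to infinite sources.

- **Explicit codes.** Optimal codes are known for geometric sources and their relatives [6, 7], and for light tails [9, 11]. Baer [1] extended the geometric and light-tailed solutions to $a\ne1$.
- **General sources.** For finite entropy, an optimal code exists and is a subsequential limit of finite Huffman codes [13]. Klimesh and McEliece [12] proved that codes with Gallager's sibling property [5] exist, have a unique list of node probabilities, and give exactly the optimal lengths. A general construction has remained open [1, 3, 14].
- **Power laws.** Baer [2] reports that no optimal code is known apart from trivial dyadic examples. He gives near-optimal codes, and cites work of Kato narrowing each of the first ten lengths for $p_i\propto i^{-2}$ to at most two values. Liu and Yan [14] recently determined $\ell_1$ when $p_1$ lies in certain intervals.
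- **Geometric pairs.** Bassino et al. [3] solved the parameters $q=2^{-k}$ and $q=2^{-1/k}$, and posed the case of rational $\log_2q$ as an open problem.

### New results

To my knowledge, the first theorem gives the first exact optimal codes for classical power laws.

**Theorem 1.** Consider the following sources, indexed by $h$.

| $h$ | Law | $p_i$, up to a constant | $m_1,m_2,\dots$ |
|---|---|---|---|
| $0$ | zeta | $i^{-2}$ | 1, 2, 2, 3, 5, 7, 11, 16, … |
| $1/2$ | Yule–Simon | $1/(i(i+1))$ | 1, 1, 3, 4, 5, 8, 12, 18, … |
| $1$ | Gauss–Kuzmin | $-\ln(1-(i+1)^{-2})$ | 1, 1, 2, 4, 6, 10, 15, 21, … |

Put $A_0=h+\frac32$, and let $A_{l+1}$ be the point of $A_0+\mathbb Z$ nearest to $\sqrt2A_l$. Each source has a unique optimal code, given by
$$\ell_i\le l\iff i\le m_l:=2A_l-A_{l+1}-h-\tfrac12 .$$
Moreover, for every $s>1$, the code with $h=0$ is the unique optimal code for $p_i=i^{-s}$ with $a=2^{s/2-1}$.

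For $h=0$, the numbers $A_l-\frac12=1,2,3,4,6,9,13,19,\dots$ form the Graham–Pollak sequence, which generates the binary digits of $\sqrt2$ [8]. The three expected lengths are approximately $2.4177$, $2.9814$ and $3.4721$, in agreement with the numerical estimates in [2].

**Theorem 2.** There is a probability distribution with rational $p_i=\Theta(i^{-2})$, exactly computable in time polynomial in $\log i$, that has no computable optimal code.

**Theorem 3.** Let $a\ge1$, and consider sources of finite optimal cost.

1. One algorithm computes the optimal code whenever it is unique. It is told whether $a=1$, and is given arbitrarily precise approximations to $a$, the $p_i$, $\sum p_i$ and $\sum p_i^{1/(1+\log_2a)}$.
2. For any source $p$, the optimal code for $(p_i^t)$ is unique for all but countably many $t$ for which the cost is finite.

**Theorem 4.** Fix a rational $a\ge1$. Let $p_i=i^{-s}$ with $s>\log_2(2a)$, and put $\beta=(2a)^{1/s}$.

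1. For every such $s$ and every optimal code, there is a constant $c$ such that $\ell_i=\lceil\log_\beta i+c\rceil$ for all but $O(\log n)$ indices $i\le n$.
2. For almost every $s$, the $i$th optimal codeword is computable in time polynomial in $\log i$, given access to the digits of $s$.

**Theorem 5.** Let $d\ge2$ and $q=2^{-u/v}$, with $u,v$ coprime positive integers. An optimal code for the weights $q^{k_1+\dots+k_d}$, $k_j\ge0$, is computable from $(d,u,v)$ by exact arithmetic in $\mathbb Q(2^{1/v})$. All but finitely many of its node weights are given explicitly by Proposition 9.

I do not determine the exceptional parameters in Theorems 3 and 4. For example, uniqueness for $s=3$, $a=1$ remains open.

## 2. The Huffman equation

For $a=1$, the results of this section are essentially those of Klimesh and McEliece [12]. We give a self-contained treatment that includes exponential costs. It describes codes level by level, in the spirit of [7].

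Given a nonincreasing sequence $w_j\ge0$ tending to zero, let the *list* $x_1\ge x_2\ge\cdots$ be the sorted union of $p_1,p_2,\dots$ and $w_2,w_3,\dots$. The *Huffman equation* is
$$w_j=(Tw)_j:=a(x_{2j-1}+x_{2j})\qquad(j\ge1).\tag{H}$$
Here $w_j$ represents the weight of the $j$th internal node, and $w_1$ is the root. The map $T$ is monotone, and each of its coordinates depends continuously on finitely many coordinates of $w$.

A pair $(m,n)$, with $m\ge0$ and $n\ge1$, is a *cut* if $p_1,\dots,p_m,w_2,\dots,w_n$ can be taken as the first entries of the list. Equivalently,
$$p_m\ge w_{n+1}\quad\text{and}\quad w_n\ge p_{m+1},$$
where the first condition is omitted if $m=0$ and the second if $n=1$. A cut is *strict* if these inequalities are strict. This holds exactly when no other cut has the same sum $m+n$.

Put $S(m)=\sum_{i>m}p_i$ and $W(n)=\sum_{j>n}w_j$. For a code, define
$$m_l=\#\{i:\ell_i\le l\},\qquad n_1=1,\qquad n_{l+1}=2n_l+1-m_l.$$
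Then
$$n_{l+1}-n_l=2^l\Big(1-\sum_{\ell_i\le l}2^{-\ell_i}\Big)\ge1,\qquad C_a(\ell)=\sum_{l\ge0}a^lS(m_l).\tag{1}$$

Call a summable solution of (H) *admissible* if $a^lW(n_l)\to0$ for every code of finite cost. This is automatic if $a\le1$. It also holds if $W(n)=O(S(2n))$, because $m_l\le2n_l$.

**Lemma 6.** Let $w$ be admissible. Every code has cost at least $S(0)+W(1)$, with equality if and only if every $(m_l,n_{l+1})$ is a cut. If $a\ge1$, some code attains equality.

*Proof.* By (H), $W(n)=a\sum_{k>2n}x_k$. Removing the $2n_l$ largest entries leaves the smallest possible sum, so
$$W(n_l)\le a\big(S(m_l)+W(n_{l+1})\big),\tag{2}$$
with equality exactly for cuts. Multiply by $a^{l-1}$ and sum over $l\ge1$. This proves the first assertion for codes of finite cost. The partial sums also show that a code consisting of cuts has finite cost.

For $a\ge1$, fix an ordering of the list and let its first $2n_l$ entries define $(m_l,n_{l+1})$. Since $w_{n+1}>x_{2n+1}$, we have $n_{l+1}>n_l$. Thus $m_l$ is nondecreasing and unbounded, and by (1) it defines a code. ∎

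The finite Huffman algorithm repeatedly replaces the two smallest weights $y,y'$ by $a(y+y')$. It minimizes the root weight $\sum p_ia^{\ell_i}$ [10]. For $a\ge1$, let $w_1^N\ge\dots\ge w_{N-1}^N$ be the weights it creates from $p_1,\dots,p_N$, and put $w_j^N=0$ for $j\ge N$.

**Lemma 7.** If $a\ge1$ and some code has finite cost, then $w^N$ increases to the unique admissible solution of (H).

*Proof.* In any solution of (H), the entries $w_2,\dots,w_j$ exceed $x_{2j-1}$. Hence
$$w_j=a\cdot\big(\text{sum of the $j$th and $(j+1)$th largest of }p_1,p_2,\dots,w_{j+1},w_{j+2},\dots\big).\tag{3}$$
For the truncated source and $j<N$, equation (3) is Huffman's rule. Downward induction on $j$ therefore gives $w^N\le w^{N+1}\le w'$ for every solution $w'$.

The sequence $w^N$ solves (H) for the truncated source, so its tails $W^N$ satisfy (2). Thus, along any code,
$$a^{l-1}W^N(n_l)\le\sum_{k\ge l}a^kS(m_k).$$
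It follows that $w=\lim w^N$ is finite, solves (H), and is admissible. Any admissible $w'$ dominates $w$ and, by Lemma 6, has the same $W(1)$. So $w'=w$. ∎

## 3. Proof of Theorem 1

Write $\alpha=\sqrt2-1$, $\gamma=1+1/\sqrt2$ and $\Lambda=h+\mathbb Z$.

### 3.1 The tree

Name the $i$th leaf $N_i=i+h$ and the $j$th internal node $B_j=j+h+1$. The *reference order* sorts the nonroot nodes increasingly, using the key $N$ for a leaf and $\alpha B$ for an internal node. Notice that
$$\alpha B-N=\sqrt2B-(B+N),\qquad B+N\in\mathbb Z.\tag{4}$$
Counting predecessors shows that $B$ has position $\lfloor\sqrt2B\rfloor-2h-2$.

Declare the nodes at positions $2j-1$ and $2j$ to be the children of $B_j$. The position formula gives the following description, where $\theta=\sqrt2B$.

> The internal children of $B$ are the one or two points $b\in\Lambda$ with $|b-\theta|<1/\sqrt2$. If there is only one, the other child is the leaf $2B-b$.

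Let the first $2n_l$ nodes define $(m_l,n_{l+1})$, and put $A_l=n_l+h+\frac32$. An internal node $B$ is among these nodes exactly when $B<\sqrt2A_l$. Hence $|A_{l+1}-\sqrt2A_l|<\frac12$, and we recover the sequences in Theorem 1. They define a code because $A_l$ is strictly increasing.

By Lemma 6, it suffices to find an admissible solution for which all these pairs are strict cuts.

Give leaf $N$ the *size* $N$. An assignment of sizes $r(B)$ to internal nodes is *compatible* if $r$ is nondecreasing and
$$\rho(B):=r(B)+B\in\big[\lfloor\sqrt2B\rfloor,\lceil\sqrt2B\rceil\big].$$
By (4), compatible sizes are nondecreasing along the reference order.

The *deviation* of a child of $B$ is its size minus $\sqrt2\alpha B$. It equals
$$(\theta-b)+\rho(b)-2B\ \text{ for an internal child }b,\qquad \theta-b\ \text{ for the leaf }2B-b.\tag{5}$$

### 3.2 The zeta laws

Let $h=0$. Let $\mathcal K$ be the set of compatible assignments such that
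$$0\le\frac{\rho(B)-K}{\sqrt2B-K}\le\gamma\qquad\text{for both integers $K$ adjacent to }\sqrt2B.\tag{6}$$
This set contains $r(B)=\alpha B$, and it is convex and compact in the product topology. If the children of $B$ have sizes $y,y'$, define
$$\tilde r(B)=\frac1{\sqrt2}\left(\frac{y^{-s}+y'^{-s}}2\right)^{-1/s}.$$
Nonroot sizes are at least $1$, so $r\mapsto\tilde r$ is continuous. Also, $\tilde r$ is nondecreasing.

We claim that $\tilde r$ satisfies (6), with the left inequality strict. Put $\varepsilon=\theta-K$ and assume $\varepsilon>0$; the other sign is symmetric. By (5) and (6), the possible children are as follows.

- The internal child $b=K$ has $\sqrt2b-2B=-\sqrt2\varepsilon$. Since $\sqrt2\gamma=1+\sqrt2$, its deviation lies in $[-\sqrt2\varepsilon,\varepsilon]$.
- The internal child $b=K+1$ has $-\sqrt2\varepsilon<\sqrt2b-(2B+1)<0$. Its deviation $\varepsilon+\rho(b)-(2B+1)$ lies in $(-\sqrt2\varepsilon,\varepsilon]$.
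- A leaf child has deviation $\varepsilon$ or $\varepsilon-1$, the latter only if $\varepsilon>1/\sqrt2$. Either value lies in $(-\sqrt2\varepsilon,\varepsilon]$.

A power mean lies between its arguments, strictly so if they differ. Hence $\tilde\rho(B)=\theta+D/\sqrt2$ for some $D\in(-\sqrt2\varepsilon,\varepsilon]$. Thus $0<\tilde\rho(B)-K\le\gamma\varepsilon$, proving the claim.

The Schauder–Tychonoff theorem gives a fixed point $r\in\mathcal K$. The weights $w_j=r(B_j)^{-s}$ solve (H) with $a=2^{s/2-1}$. They are admissible because $w_j=O(j^{-s})$. No $\rho(B)$ is an integer, so no internal node ties with a leaf, and all cuts are strict. This proves the assertions for $h=0$.

### 3.3 A linear model

For the other two laws, we first solve the problem with arithmetic means and then bound the error.

**Lemma 8.** Let $h\in\{\frac12,1\}$. There is an odd function $\Phi$, with $\Phi(\theta+1)=\Phi(\theta)+1$, such that the sizes $r(B)=\Phi(\sqrt2B)-B$ are compatible and:

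1. $r(B)=(y+y')/(2\sqrt2)$, where $y,y'$ are the sizes of the children of $B$;
2. $\Phi(t)\ge\frac2{11}\gamma t$ for all $t\ge0$;
3. $r(B+1)-r(B)\le\Delta$, where $\Delta=0.606$ for $h=\frac12$ and $\Delta=1/\sqrt2$ for $h=1$.

*Proof.* Consider the odd Lipschitz functions with $\Phi(\theta+1)=\Phi(\theta)+1$ and $0\le\Phi'\le\gamma$ almost everywhere. Below, sums run over $b\in\Lambda$ with $|b-\theta|<1/\sqrt2$. Put
$$D(\theta)=\sum_b\big[(\theta-b)-\Phi(\sqrt2(\theta-b))\big],$$
with an extra term $\theta-b$ when there is only one such $b$. Define $\tilde\Phi(\theta)=\theta+D(\theta)/(2\sqrt2)$.

The function $D$ is odd and $1$-periodic. It is continuous: since $\Phi(\pm1)=\pm1$, a term entering the sum equals the extra term it replaces. Furthermore,
$$\tilde\Phi'(\theta)=\gamma-\tfrac12\sum_b\Phi'(\sqrt2(\theta-b))\in[0,\gamma].$$
So $\Phi\mapsto\tilde\Phi$ preserves our class. It contracts uniform distances by the factor $1/\sqrt2$. Let $\Phi$ be its fixed point.

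Property 1 follows from (5). Since $\Phi$ is nondecreasing and fixes the integers, compatibility follows from
$$r(B+1)-r(B)=\Phi(\sqrt2B+\alpha)-\Phi(\sqrt2B)\in[0,\gamma\alpha]=[0,1/\sqrt2].\tag{7}$$
The function $g=\Phi'/\gamma$ satisfies, almost everywhere,
$$g(\theta)=1-\tfrac12\sum_bg(\sqrt2(\theta-b)).$$

If $h=1$, this sum has one term for $|\theta|\le1-1/\sqrt2$. There $g\ge\frac12$, so $\Phi(1-1/\sqrt2)\ge\frac14$. As $\Phi$ is nondecreasing and fixes $\frac12\mathbb Z$, we get $\Phi(t)\ge t/2$ for all $t\ge0$. This and (7) give properties 2 and 3.

If $h=\frac12$, let $\lambda$ be the essential infimum of $g$, and let $\|\theta\|$ denote distance to the nearest integer. Put
$$J_1=\{\|\theta\|\ge\alpha/2\},\qquad J_2=\{\|\theta\|\le\sqrt2/4\}.$$
We obtain successively, almost everywhere:

- $g\le1-\lambda/2$, because the sum is nonempty.
- $g\ge\frac12+\frac\lambda4$ on $J_1$, where the sum has one term.
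- $g\le\frac34-\frac\lambda8$ on $J_2$, because the nearest $b$ gives an argument in $J_1$.
- $g\ge\frac18+\frac{5\lambda}{16}$ outside $J_1$, because one of the two arguments lies in $J_2$.

Hence $\lambda\ge\frac2{11}$, proving property 2. It follows that $g\le\frac{10}{11}$, and that $g\le\frac8{11}$ on $J_2$. The complement of $J_2$ has measure $1-1/\sqrt2$ per period. So the difference in (7) is at most
$$\gamma\Big(\tfrac8{11}\alpha+\tfrac2{11}\big(1-\tfrac1{\sqrt2}\big)\Big)=\frac{4\sqrt2+1}{11}<0.606.\qquad∎$$

### 3.4 The Yule–Simon and Gauss–Kuzmin laws

Use the weights in the table. Put $E=0.29$ for $h=\frac12$ and $E=0.54$ for $h=1$. Then
$$N_i^2-E\le1/p_i\le N_i^2-E+0.04.\tag{8}$$
Indeed, $1/p_i=N_i^2-\frac14$ when $h=\frac12$. When $h=1$, $1/p_i$ is the logarithmic mean of $N_i^2$ and $N_i^2-1$. It lies between their geometric and arithmetic means, which gives (8) because $N_i\ge2$.

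**Bounds on the weights.** With $r$ from Lemma 8, we construct a solution of (H) satisfying
$$1/w_j\le r(B_j)^2\quad(j\ge2),\qquad 1/w_j\ge r(B_j)^2-E\quad(j\ge3).\tag{9}$$
Iterate $T$, starting from $w_j=r(B_j)^{-2}$ for $j\ge2$. The iterates increase, by Lemma 8(1), the convexity of $y^{-2}$, and $p_i\ge N_i^{-2}$.

We check that $T$ preserves the second bound in (9). Let $y_k$ be the size at position $k$ of the reference order. Position 1 holds $B_2$ and position 2 holds $N_1\ge\frac32$. So the bound and (8) imply $x_k\le1/(y_k^2-E)$ for $k\ge2$.

For $j\ge3$, write the sizes of the children of $B_j$ as $\mu\pm\delta$. Then $\delta\le\Delta/2$ by Lemma 8(3). Also $\mu\ge\frac52$, which it suffices to check for $B_3$. Its children are the leaf $\frac52$ and a later node when $h=\frac12$, and the leaf $3$ and a node of size at least $2$ when $h=1$.

The required inequality is
$$\frac1{(\mu-\delta)^2-E}+\frac1{(\mu+\delta)^2-E}\le\frac1{\mu^2/2-E}.$$
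It simplifies to $\mu^2(E-3\delta^2)\ge E^2-\delta^4$. This holds because $\frac{25}4(E-\frac34\Delta^2)>E^2$ in both cases. Thus the iterates converge to a summable, hence admissible, solution satisfying (9).

**An arithmetic gap.** Fix $l\ge1$ and put
$$K=2A_l\ge6,\qquad B=A_{l+1}\pm\tfrac12,\qquad N=K-B,\qquad Q=2B^2-K^2.$$
With the minus sign, $B$ and $N$ have indices $n_{l+1}$ and $m_l+1$, and $Q<0$. With the plus sign, they have indices $n_{l+1}+1\ge3$ and $m_l\ge1$, and $Q>0$. We must show that $B$ is strictly heavier than $N$ in the first case, and strictly lighter in the second.

If $h=\frac12$, then $K$ is even and $2B$ is odd, so $2Q\equiv1\pmod8$. Thus $Q\ge\frac12$ or $Q\le-\frac72$.

If $h=1$, then $K$ is odd, so $Q\equiv\pm1\pmod8$, with the minus sign exactly when $B$ is even. Suppose $Q=-1$. Then $|A_l-\sqrt2(B/2)|<\frac1{14}$. Together with $|A_l-\sqrt2A_{l-1}|<\frac12$, this gives $|B/2-A_{l-1}|<\frac12$. That is impossible, since $B/2\in\mathbb Z$ and $A_{l-1}\in\frac12+\mathbb Z$. Thus $Q\ge1$ or $Q\le-7$.

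In both cases, therefore,
$$Q\ge\tfrac12\qquad\text{or}\qquad Q<-11E.\tag{10}$$

**The cuts are strict.** Put $t=|\sqrt2B-K|$ and $\varphi=\frac2{11}\gamma t$.

If $Q<0$, then $r(B)=N-\Phi(t)\le N-\varphi$. Also $2\gamma N=K+\sqrt2\gamma t$ and $|Q|\le2Kt$. Hence
$$N^2-r(B)^2\ge\varphi(2N-\varphi)\ge\tfrac2{11}Kt\ge|Q|/11>E.$$
By (8) and (9), $B$ is strictly heavier than $N$.

If $Q>0$, then $r(B)\ge N+\varphi$, so
$$r(B)^2-N^2\ge2N\varphi=\tfrac2{11}t(K-\sqrt2\gamma t).$$
For $t\ge0.1$ this exceeds $0.09$, since $N\ge\frac32$. For $t<0.1$, use $t=Q/(2K+t)$ and (10) to bound it below by
$$\frac1{11}\cdot\frac{K-0.25}{2K+0.1}>0.04.$$
By (8) and (9), $B$ is strictly lighter than $N$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We build a source whose optimal codes face an infinite binary tree of ties. We then break the ties using halting computations.

**The base tree.** For binary strings $\sigma$ of length $k$, define
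$$\mu_\emptyset=0,\qquad \mu_{\sigma0}=\mu_\sigma-4^{-k},\qquad \mu_{\sigma1}=\mu_\sigma+4^{-k}.$$
Associate the following nodes with $\sigma$. A node of generation $g$ and offset $z$ has weight $2^{-g}(10-\mu_\sigma-4^{-k}z)$. The first and last rows give consistent weights to the nodes $L$ and $R$.

| Generation | Nodes, in order | Offsets |
|---|---|---|
| $2k$ | $L_\sigma,R_\sigma$ | $-1,\ 1$ |
| $2k+1$ | $U_\sigma,F_\sigma,G_\sigma,V_\sigma$ | $-2,\ 0,\ 0,\ 2$ |
| $2k+2$ | $X_\sigma,L_{\sigma0},R_{\sigma0},L_{\sigma1},R_{\sigma1},Y_\sigma$ | $-\frac{11}4,-\frac54,-\frac34,\frac34,\frac54,\frac{11}4$ |

The nodes $F_\sigma,X_\sigma,Y_\sigma$ are leaves. Consecutive pairs in the second row are the children of $L_\sigma$ and $R_\sigma$. Consecutive pairs in the third row are the children of $U_\sigma$, $G_\sigma$ and $V_\sigma$. To *swap* $\sigma$ means to interchange $F_\sigma$ and $G_\sigma$ in the second row, and hence to interchange their parents.

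Add a root of weight $27$ whose children are $L_\emptyset$ and a node $O$ of weight $16$. The children of $O$ are $R_\emptyset$ and a leaf of weight $7$. Every internal weight is the sum of its children's weights.

List $O,L_\emptyset,R_\emptyset$ and the extra leaf, followed by generations $1,2,\dots$, with strings in lexicographic order. Generation $g$ has weights in $[7\cdot2^{-g},13\cdot2^{-g}]$. Distinct values $\mu_\sigma$ with $|\sigma|=k$ differ by at least $8\cdot4^{-k}$. Hence the list is nonincreasing. Apart from the ties between $F_\sigma$ and $G_\sigma$, the gaps next to a node of generation $g$ are at least $c4^{-g}$, for an absolute constant $c>0$.

The children of the $j$th internal node occupy positions $2j-1$ and $2j$, whichever strings are swapped. So (H) holds with $a=1$.

**The perturbation.** Suppose Turing machine $e$, on input $e$, halts after exactly $t$ steps with output $0$ or $1$. Put $k=e+1+t$ and $\delta_k=c'64^{-k}$, where $c'>0$ is a small rational constant. For every $\sigma$ of length $e$, do the following.

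- If the output is $1$, swap $\sigma$ and move weight $\delta_k$ from $X_{\sigma00^t}$ to $X_{\sigma10^t}$.
- If the output is $0$, move weight $\delta_k$ from $X_{\sigma10^t}$ to $Y_{\sigma11^t}$.

Update the ancestors' weights accordingly. In the first case, the changes travel up to the siblings $U_\sigma,G_\sigma$ and cancel at their parent. In the second, they travel up to the siblings $G_\sigma,V_\sigma$ and cancel at their parent. These paths contain no other $G_\tau$ and no $F_\tau$. Thus $G_\sigma$ becomes strictly heavier than $F_\sigma$ for output $1$, and strictly lighter for output $0$.

There are fewer than $2^k$ transfers with a given $k$, and they affect only generations $g\le2k+2$. The total change at a node of generation $g$ is therefore $O(c'32^{-g/2})$. For small $c'$, all strict inequalities in the list survive. The new internal weights are summable and solve (H).

The leaf weights are rational and sum to $27$. The strings of length $k$ contribute $3\cdot2^k$ leaves of weight $\Theta(4^{-k})$, so $p_i=\Theta(i^{-2})$. The order of the leaves is unchanged, and computing such a leaf's weight only requires running $k$ machines for $k$ steps. Dividing by $27$ gives a distribution with the stated computability property.

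**Every optimal code is noncomputable.** By Lemma 6, an optimal code consists of cuts. If the last internal node in one cut is $z$, then the size of the next cut is the position of the second child of $z$.

The cut at level $1$ ends at $L_\emptyset$. Suppose the cut at level $2e+1$ ends at $L_\sigma$, where $|\sigma|=e$. The next cut contains exactly one of $F_\sigma$ and $G_\sigma$. Put $b_e=0$ in the first case and $b_e=1$ in the second. Its last internal node is $U_\sigma$ or $G_\sigma$, respectively. So the cut at level $2e+3$ ends at $L_{\sigma b_e}$.

The sequence $(b_e)$ is computable from the code, since $b_e=0$ exactly when $F_\sigma$ has length at most $2e+2$. By construction, $b_e$ equals the output of machine $e$ on input $e$ whenever that output is $0$ or $1$. If $(b_e)$ were computable, a machine computing $e\mapsto1-b_e$ would contradict this at its own index. ∎

## 5. Proof of Theorem 3

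**Part 1.** For $a=1$, this is a quantitative supplement to [12]. Lemma 7 supplies computable lower bounds converging to each $w_j$. We need upper bounds.

If $a=1$, each finite Huffman weight is a continuous piecewise linear function of the inputs, equal on each piece to a sum of distinct inputs. Adding an input of weight zero leaves $w_j^N$ unchanged for $j<N$. Raising that input to $p_{N+1}$ increases it by at most $p_{N+1}$. Therefore
$$0\le w_j-w_j^N\le S(N)\qquad(j<N).$$

If $a>1$, put $\kappa=1/(1+\log_2a)$ and $R_N=\sum_{i>N}p_i^\kappa$. Let $U^*$ be the minimum of $\sum p_ia^{\ell_i}$. Let $U_N$ be the corresponding minimum for the finite source $p_1,\dots,p_N,aR_N^{1/\kappa}$.

Campbell's lengths $\lceil\log_2(R_N/p_i^\kappa)\rceil$ encode the tail with exponential sum at most $aR_N^{1/\kappa}$. Hence $U_N\ge U^*$.

Conversely, let an optimal code have tail Kraft sum $z=\sum_{i>N}2^{-\ell_i}$. Hölder's inequality gives
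$$\sum_{i>N}p_ia^{\ell_i}\ge R_N^{1/\kappa}a^{-\log_2z}.$$
In particular $R_N$ is finite. Giving the extra symbol length $\lceil-\log_2z\rceil$ shows that
$$U_N\le U^*+a^2\sum_{i>N}p_ia^{\ell_i}\longrightarrow U^*.$$
Now $W(1)=(U^*-S(0))/(a-1)-S(0)$. So we obtain computable upper bounds, tending to zero, on $\sum_{j\ge2}(w_j-w_j^N)$.

Thus each $w_j$ can be computed to any precision. If the optimal code is unique, all its cuts are strict. Otherwise, ordering a tie differently at the first nonstrict cut would give a second optimal code by Lemma 6. The algorithm therefore proceeds level by level, refining its approximations until it certifies a strict cut with $m+n=2n_l+1$.

**Part 2.** Let $w(t)$ be the admissible solution for $(p_i^t)$. For $y,y'>0$ and $a\ge1$, the quantity $(a(y^t+y'^t))^{1/t}$ is strictly decreasing in $t$. Downward induction using (3) shows that $w_j^N(t)^{1/t}$ is nonincreasing in $t$. The same holds in the limit, and one application of (H) shows that $w_j(t)^{1/t}$ is strictly decreasing.

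Each equation $w_j(t)=p_i^t$ therefore has at most one solution. Outside a countable set of parameters, every cut is strict. ∎

## 6. Proof of Theorem 4

Put $\eta=2/\beta-1$, $r_j=w_j^{-1/s}$ and $y_k=x_k^{-1/s}$. Equation (H) becomes
$$r_j=\beta^{-1}M(y_{2j-1},y_{2j}),\tag{11}$$
where $M$ is the power mean of order $-s$. The bounds
$$\eta(j-1)\le r_j\le\eta(j+3)\qquad(j\ge2)\tag{12}$$
are preserved by the right side of (11). Indeed, counting entries below a threshold gives
$$\eta\beta k/2\le y_k\le\eta\beta(k+5)/2.\tag{13}$$
Monotone iteration from an endpoint of (12) gives a solution within these bounds. It is admissible because $w_j=O(j^{-s})$.

**Part 1.** By (12) and (13), every optimal code satisfies $n_{l+1}=\beta n_l+O(1)$ and $m_l=\eta\beta n_l+O(1)$. Since $\beta>1$ and $n_l\to\infty$, we get $m_l=c_0\beta^l+O(1)$ for some $c_0>0$. Hence $\ell_i=\lceil\log_\beta(i/c_0)\rceil$ unless $i$ is within a bounded distance of some $c_0\beta^l$.

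**Part 2.** Restrict $s$ to a compact interval, on which all constants below are uniform. Discard the countably many $s$ at which a tie occurs.

*Fast approximation.* Within the bounds (12), the right side of (11) depends only on the $r_{j'}$ with $j'=\beta j+O(1)$. Order statistics are $1$-Lipschitz in the supremum norm, and by (13) the partial derivatives of $M$ sum to $1+O(1/j)$. So for large $j$, (11) is a contraction with a fixed factor below $1$.

Unroll it $k$ times, starting from the values $\eta j'$. This involves $O(\beta^k)$ indices and gives an error exponentially small in $k$. Hence $r_j$ is computable within $\delta$ in time polynomial in $\log j$ and $1/\delta$.

*Separation.* By Section 5, every $r_j$, and hence every $y_k$, is nondecreasing in $s$. For fixed $y,y'$, the derivative of $-s^{-1}\ln(y^{-s}+y'^{-s})$ is $s^{-2}$ times the entropy, in nats, of the distribution proportional to $(y^{-s},y'^{-s})$. By (13), this is bounded below by a positive constant for siblings. Since $a^{-1/s}$ is nondecreasing, we obtain
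$$r_j(s')-r_j(s)\ge cj(s'-s)\qquad(s'>s).$$
For fixed $i$ and $j$, the set $\{s:|r_j(s)-i|<\delta\}$ therefore has measure $O(\delta/j)$.

By induction on $l$, each $n_l$ is nonincreasing in $s$. So for fixed $l$, the pairs $(n_l,n_{l+1})$ that occur have distinct sums $\nu\le2^{l+2}$. Each pair specifies the two comparisons in its cut, both with $j\ge\nu/2$. The set of $s$ for which a comparison at level $l$ has gap below $\delta$ thus has measure
$$O\Big(\delta\sum_{\nu\le2^{l+2}}1/\nu\Big)=O(\delta l).$$

Take $\delta=l^{-3}$. By the Borel–Cantelli lemma, for almost every $s$ both gaps are at least $l^{-3}$ at all large levels $l$. Each such level can be certified in time polynomial in $l$, since there are only $O(1)$ candidates for $n_{l+1}$. Theorem 3 handles the finitely many other levels. Encoding $i$ requires only the first $\ell_i=O(\log i)$ levels. ∎

## 7. Proof of Theorem 5

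The source has weight $q^k$ with multiplicity $\binom{k+d-1}{d-1}$. Let $\mathcal G=\{2^{k/v}:k\in\mathbb Z\}$, and write $t^+=2^{1/v}t$. Let $P(t)$ count the source weights exceeding $t$, so that
$$P(2^{-k/v})=\binom{\lceil k/u\rceil+d-1}{d}\qquad(k\ge0).$$

**Proposition 9.** For $t\in\mathcal G$ with $t\le q^{2^u}$, put
$$Z(t)=-1+\sum_{k\ge1}2^{-k}P(t/2^k).$$
Exactly $\lfloor Z(t)\rfloor$ of the weights $w_j$ are at least $t^+$. If $Z(t)$ is an integer, none lies in $(t,t^+)$. Otherwise exactly one does, and it equals
$$t+(t^+-t)\big(Z(t)-\lfloor Z(t)\rfloor\big).$$

*Proof.* First, every such $t$ occurs in the list $x$. By coprimality, $t/2^e=q^k$ for some $0\le e<u$ and $k\ge2^u$. This value occurs more than $2^u$ times. A value occurring at least $2m+1$ times fills at least $m$ sibling pairs, so its double occurs at least $m$ times. Apply this $e$ times.

Let $\chi_t$ be the continuous function that is $0$ up to $t$, is $1$ from $t^+$ onward, and is affine in between. Put $\hat Z(t)=\sum_j\chi_t(w_j)$.

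Both breakpoints of $\chi_{t/2}$ occur in the list, so $\chi_{t/2}$ is affine between any two siblings. Therefore
$$\hat Z(t)=\tfrac12\sum_k\chi_{t/2}(x_k)=\tfrac12\big(P(t/2)+\hat Z(t/2)-1\big),$$
where the $-1$ removes the root. Summability of $w$ gives
$$2^{-k}\#\{j:w_j>t/2^k\}\longrightarrow0.\tag{14}$$
Iterating the recurrence now yields $\hat Z(t)=Z(t)$.

It remains to show that the number $z(t)$ of internal weights in $(t,t^+)$ is at most one. Such a node has both children in $[t/2,t^+/2]$, and no leaf lies in the interior of that interval. Hence $z(t)\le\lfloor z(t/2)/2\rfloor+1$. With (14), this gives $z(t)\le2$.

Suppose $z(t)=2$. Then $z(t/2)=2$, and the smaller weight in $(t/2,t^+/2)$ has a sibling of weight $t/2$. So the distance from the lower endpoint to the smaller weight is the same in both intervals. Repeating the argument puts the same positive distance inside arbitrarily short intervals, a contradiction. ∎

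On each residue class of $k$ modulo $u$, the number $P(t/2^k)$ is a polynomial in $k$ with rational coefficients. So $Z(t)$ is an explicitly computable rational number.

Proposition 9 therefore gives all but finitely many $w_j$ exactly, as elements of $\mathbb Q(2^{1/v})$. Equation (3) gives the remaining ones in decreasing order of $j$. Comparisons in this field are decidable, so the construction in Lemma 6 computes an optimal code. ∎
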